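\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\MR}{\mathcal{M}_R}
\DeclareMathOperator{\M}{\mathsf{M}}
\DeclareMathOperator{\Ll}{\mathsf{L}}

\title{\textbf{A Short Proof of the Density Finite Sums Theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Kra, Moreira, Richter, and Robertson proved that if $A\subset\N$ has positive upper Banach density and $k\geq1$, then some shift of $A$ contains every sum of at most $k$ distinct elements of an infinite set. We give a short proof whose only deep ingredient is Szemer\'edi's theorem, in the form of Furstenberg's multiple recurrence theorem. It uses no nilsystems, uniformity seminorms, or characteristic factors. Instead, an idempotent ultrafilter is used to move a typical fiber of the Furstenberg joining to a prescribed point.
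\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Finite sums in dense sets}

Two basic results on finite colorings of $\N=\{1,2,\dots\}$ are van der Waerden's theorem~\cite{vdW}, which finds monochromatic arithmetic progressions of every length, and Hindman's theorem~\cite{Hin74}, which finds an infinite set whose finite sums all have one color. Szemer\'edi~\cite{Sz} showed that size alone explains the first: progressions of every length occur in each set $A\subset\N$ for which the \emph{upper Banach density}
\[
\mathsf{d}^*(A)=\lim_{N\to\infty}\,\sup_{m\in\N}\frac{|A\cap\{m+1,\dots,m+N\}|}{N}
\]
is positive. Erd\H{o}s~\cite{Erd} asked for a similar counterpart to the second. Two concessions are unavoidable. The odd numbers show that we must be allowed to shift $A$, and an example of Straus (see~\cite{Hin79}) shows that we must bound the number of summands. Kra, Moreira, Richter, and Robertson proved that these concessions are enough.

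\begin{Theorem}[{\cite[Theorem 1.1]{KMRR}}]
\label{thm_main}
Let $A\subset\N$ satisfy $\mathsf{d}^*(A)>0$ and let $k\in\N$. There exist $t\in\N$ and an infinite set $B\subset\N$ such that
\[
t+\sum_{b\in F}b\in A\qquad\text{for every $F\subset B$ with $|F|\leq k$.}
\]
\end{Theorem}

Theorem~\ref{thm_main} was preceded by results locating in $A$ a sum of two infinite sets~\cite{MRR,Host} and a sum of $k$ infinite sets~\cite{KMRR1}, and by its own case $k=2$~\cite{KMRR2}. For two summands there are now also a short proof of the $B+C$ theorem~\cite{KMRR3} and a model theoretic approach~\cite{MPP}. Extensions of Theorem~\ref{thm_main} to other patterns appear in~\cite{Her,HKR}. Ackelsberg, Jamneshan, and Shalom~\cite{AJS} recently extended it to countable abelian groups under a necessary finite index condition.

The existing proofs for general $k$ rest, as far as we know, on higher order structure theory. In addition to multiple recurrence, the proof in~\cite{KMRR} uses the Host--Kra structure theorem~\cite{HK05}, an extension in which the maps to the pronilfactors are continuous, unique ergodicity of orbit closures in nilsystems, and estimates for uniformity seminorms. The proof in~\cite{AJS} follows the same strategy, with nilspace theory and a new unique ergodicity theorem.

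In this paper we keep multiple recurrence and remove the other ingredients on this list. The remaining tools are textbook material: the mean and pointwise ergodic theorems, ergodic decomposition, disintegration of measures, and the existence of idempotent ultrafilters. Like the original proof, ours passes through a dynamical statement. Here and below, $T$ also denotes the diagonal map $T\times\cdots\times T$ on any power of $X$.

\begin{Theorem}[cf.~{\cite[Theorem 3.3]{KMRR}}]
\label{thm_dyn}
Let $X$ be a compact metric space, $T\colon X\to X$ a homeomorphism, and $\mu$ an ergodic $T$-invariant Borel probability measure. Let $k\in\N$ and suppose that $a\in X$ satisfies
\begin{equation}
\label{eq_orbit}
\mu\big(\overline{\{T^na:n\in\N\}}\big)=1.
\end{equation}
Then there is a Borel probability measure $\sigma=\delta_a\times\rho$ on $X\times X^k$ with the following properties.
\begin{enumerate}
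\item[\textup{(i)}] If $E\subset X$ is open and $\mu(E)>0$, then $\sigma\big((T^{-t}E)^{k+1}\big)>0$ for some $t\in\N$.
\item[\textup{(ii)}] If $U=U_1\times\cdots\times U_k$ is a product of open sets and $\sigma(X\times U)>0$, then
\[
\sigma\big((X\times U)\cap T^{-n}(U\times X)\big)>0
\]
for infinitely many $n\in\N$.
\end{enumerate}
\end{Theorem}

A measure with property (ii) is called \emph{progressive} in~\cite{KMRR}. In Section~\ref{sec_translation} we deduce Theorem~\ref{thm_main} from Theorem~\ref{thm_dyn} by choosing the elements of $B$ one at a time.

\subsection{Outline of the proof of Theorem~\ref{thm_dyn}}

The Furstenberg joining $\lambda$ is the distribution of $(x,T^mx,\dots,T^{km}x)$, where $x$ has distribution $\mu$ and we average over $m$. We would like $\sigma$ to be $\lambda$ conditioned on $x=a$. This has no immediate meaning, because the fibers of $\lambda$ are defined only almost everywhere. We ask instead for two properties: $\rho$ should be invariant under $R=T\times T^2\times\cdots\times T^k$, and some average of the translates of $\sigma$ should equal $\lambda$.

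To find such a $\rho$, we take a typical point $x$ and the fiber $\nu$ of $\lambda$ over it. By~\eqref{eq_orbit}, some limit of powers of $T$ sends $a$ to $x$. An idempotent ultrafilter supplies a measure $\rho$ that the same limit sends to a measure $\nu'$ proximal to $\nu$, meaning that the orbits of $\nu$ and $\nu'$ come arbitrarily close. Two things then have to be checked.
\begin{itemize}
\item Proximal $R$-invariant measures have orbits that agree on average, so that $\nu'$ is as good as $\nu$ (Section~\ref{sec_lift}).
\item For $G$ a product of continuous functions of the $k$ coordinates, $\one\otimes G$ and $G\otimes\one$ have the same ergodic average in $L^2(\lambda)$. This reduces (ii) to multiple recurrence (Sections~\ref{sec_construct} and~\ref{sec_shift}).
\end{itemize}
Both follow from one fact, that all invariant means agree on a multiple correlation sequence. Section~\ref{sec_means} proves this fact by a short Hilbert space argument.

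\subsection{Acknowledgment of sources}

We assume no result of~\cite{KMRR}, but we owe the framework to that paper. Progressive measures and their use in Section~\ref{sec_translation} come from there, as do Lemma~\ref{lem_R}(i) and its proof. So does the plan of averaging $\sigma$ to obtain $\lambda$ and of comparing $\one\otimes G$ with $G\otimes\one$; see Theorems 5.2, 6.1, and 6.2 there (numbered as in the arXiv version).

Theorem~\ref{thm_ac} is a weak form of known convergence theorems~\cite{HK05,Zie,Tao,Aus10}. Its proof is a pared down version of Walsh's induction~\cite{Wal}, as recast with couplings by Austin~\cite{Aus15}. The ultrafilter computation in Section~\ref{sec_lift} goes back to Ellis's work on distal systems~\cite{Ell}. The idea of matching the given point $a$ with a suitable point of a distal factor appears in~\cite{HK09,Host}. What is new here is the construction of $\sigma$ directly from a fiber of $\lambda$, and the observation that Theorem~\ref{thm_ac} can then do all the work previously done by structure theory.

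\section{Translation to dynamics}
\label{sec_translation}

A \emph{system} $(X,\mu,T)$ consists of a compact metric space, a Borel probability measure, and a homeomorphism preserving that measure. All functions are real valued. We write $Tf=f\circ T$ for functions and $T_*\nu$ for the image of a measure $\nu$. Spaces of measures carry the weak* topology.

\begin{proof}[Proof that Theorem~\ref{thm_dyn} implies Theorem~\ref{thm_main}]
We begin with Furstenberg's correspondence. Let $T$ be the left shift on $X=\{0,1\}^\Z$, let $a=\one_A$, and let $E$ be the clopen set $\{x:x(0)=1\}$. Thus $T^na\in E$ exactly when $n\in A$. Choose intervals $I_N\subset\N$ of length $N$ with $|A\cap I_N|/N\to\mathsf{d}^*(A)$. Any limit point $\mu$ of the measures $\frac1N\sum_{n\in I_N}\delta_{T^na}$ is invariant, satisfies~\eqref{eq_orbit}, and has $\mu(E)>0$. Some ergodic component of $\mu$ has the same properties, so we may assume that $\mu$ is ergodic. Let $\sigma$ and $t$ be given by Theorem~\ref{thm_dyn}.

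For finite $B\subset\N$ and $0\leq j\leq k$, define the open set
\[
U_j(B)=\big\{x\in X: T^{\,t+\sum_{b\in F}b}\,x\in E\text{ for all $F\subset B$ with $|F|\leq k-j$}\big\},
\]
and put $U_{k+1}(B)=X$. Separating the sets $F$ that contain $n$ from those that do not gives $U_j(B\cup\{n\})=U_j(B)\cap T^{-n}U_{j+1}(B)$ for $n\in\N\setminus B$. With $U(B)=U_1(B)\times\cdots\times U_k(B)$ and $W(B)=U_0(B)\times U(B)$, this reads
\begin{equation}
\label{eq_step}
W(B\cup\{n\})=W(B)\cap T^{-n}\big(U(B)\times X\big).
\end{equation}

Call $B$ \emph{good} if $\sigma(W(B))>0$. The empty set is good by (i). If $B$ is good then $a\in U_0(B)$, so $W(B)$ and $X\times U(B)$ differ by a $\sigma$-null set. By (ii) and~\eqref{eq_step}, the set $B\cup\{n\}$ is then good for some $n\in\N\setminus B$. Hence there is an infinite strictly increasing chain of good sets. Every member $B$ of the chain satisfies $a\in U_0(B)$, which says that $t+\sum_{b\in F}b\in A$ for all $F\subset B$ with $|F|\leq k$. The union of the chain is the required infinite set.
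\end{proof}

We also recover the dynamical form of the theorem,~\cite[Theorem 1.2]{KMRR}, by the argument of~\cite[Proposition 3.2]{KMRR}. It is not needed later.

\begin{Corollary}
Let $(X,\mu,T)$ be a system, let $a$ satisfy~\eqref{eq_orbit}, let $E$ be open with $\mu(E)>0$, and let $k\in\N$. There are $t\in\N$, points $x_1,\dots,x_k\in T^{-t}E$, and natural numbers $n_1<n_2<\cdots$ such that $T^{n_i}(a,x_1,\dots,x_{k-1})\to(x_1,\dots,x_k)$.
\end{Corollary}

\begin{proof}
Pass to an ergodic component as above, and take $\rho$ and $t$ from Theorem~\ref{thm_dyn}. Call a product of $k$ open sets a \emph{box}, and put $V_0=(T^{-t}E)^k$ and $n_0=0$. Given a box $V_{i-1}$ with $\rho(V_{i-1})>0$, property (ii) provides $n_i>n_{i-1}$ for which the open set
\[
\{y\in V_{i-1}:T^{n_i}(a,y_1,\dots,y_{k-1})\in V_{i-1}\}
\]
has positive $\rho$-measure. This set contains the closure of a box $V_i$ of positive $\rho$-measure and diameter less than $1/i$. Take $(x_1,\dots,x_k)$ to be the point of $\bigcap_i\overline{V_i}$.
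\end{proof}

\section{Invariant means and recurrence}
\label{sec_means}

\subsection{Invariant means}

An \emph{invariant mean} on $\Z^d$ is a positive, translation invariant linear functional $\M$ on $\ell^\infty(\Z^d)$ with $\M\one=1$. We write $\M_n c(n)$ for $\M c$ to display the variable. Following Lorentz~\cite{Lor}, we call $c\in\ell^\infty(\Z^d)$ \emph{almost convergent} if all invariant means give it the same value. Such sequences form a linear space.

If $\nu_n$ are Borel probability measures on a compact metric space, then $\M_n\nu_n$ denotes the Borel probability measure whose integral against each continuous $f$ is $\M_n\int f\dd\nu_n$.

We fix one invariant mean $\Ll$ on $\Z$, by letting $\Ll c$ be the limit of $\frac1N\sum_{n=1}^Nc(n)$ as $N$ tends to a fixed nonprincipal ultrafilter.

We will need to split a mean into residue classes. Given an invariant mean $\M$ on $\Z$ and $K\in\N$, there is an invariant mean $\M'$ on $\Z$ such that
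\begin{equation}
\label{eq_residues}
\M c=\frac1K\sum_{s=0}^{K-1}\M'_n c(Kn+s)\qquad\text{for all }c\in\ell^\infty(\Z).
\end{equation}
Indeed, $\M\one_{K\Z}=1/K$, so we can take $\M' c=K\M\tilde c$, where $\tilde c(Kn)=c(n)$ and $\tilde c=0$ off $K\Z$.

\subsection{Correlation sequences}

\begin{Definition}
A \emph{correlation sequence of order $r\geq0$} on $\Z^d$ is a sequence
\[
c(n)=\int_Y\prod_{j=0}^rS^{\ell_j(n)}f_j\dd\nu,
\]
where $(Y,\nu,S)$ is a system, not necessarily ergodic, $f_0,\dots,f_r\in C(Y)$, and $\ell_0,\dots,\ell_r\colon\Z^d\to\Z$ are homomorphisms.
\end{Definition}

\begin{Theorem}
\label{thm_ac}
Every correlation sequence is almost convergent.
\end{Theorem}

\begin{proof}
We induct on the order $r$, for all systems at once. Sequences of order $0$ are constant. Let $r\geq1$. Since $S$ preserves $\nu$, we may subtract $\ell_0$ from every $\ell_j$ and so assume that $\ell_0=0$. Then, with inner products in $L^2(\nu)$,
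\[
c(n)=\langle P_n,f_0\rangle,\qquad\text{where}\quad P_n=\prod_{j=1}^rS^{\ell_j(n)}f_j.
\]
Let $\M$ and $\M'$ be any two invariant means. As $(P_n)$ is bounded in $L^2(\nu)$, there are $D,D'\in L^2(\nu)$ with
\[
\M_n\langle P_n,h\rangle=\langle D,h\rangle
\quad\text{and}\quad
\M'_n\langle P_n,h\rangle=\langle D',h\rangle
\qquad\text{for all }h\in L^2(\nu).
\]
It suffices to prove that $D=D'$.

Let $\nu_m$ be the image of $\nu$ under $y\mapsto(y,S^{\ell_1(m)}y,\dots,S^{\ell_r(m)}y)$, and let $\tilde\nu=\M_m\nu_m$. These measures on $Y^{r+1}$ are invariant under the diagonal action of $S$. Put $F_j(y_0,\dots,y_r)=f_j(y_0)f_j(y_j)$. For each $n$, the invariance of $\M$ gives
\[
\langle P_n,D\rangle
=\M_m\langle P_n,P_{n+m}\rangle
=\M_m\int_Y\prod_{j=1}^rS^{\ell_j(n)}\big(f_j\cdot S^{\ell_j(m)}f_j\big)\dd\nu
=\int_{Y^{r+1}}\prod_{j=1}^rS^{\ell_j(n)}F_j\dd\tilde\nu.
\]
This is a correlation sequence of order $r-1$. By induction $\M$ and $\M'$ agree on it, that is, $\langle D,D\rangle=\langle D',D\rangle$. Exchanging the roles of the two means gives $\langle D',D'\rangle=\langle D,D'\rangle$. Hence $\|D-D'\|^2=0$.
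\end{proof}

The next theorem is the one deep result that we quote.

\begin{Theorem}[Furstenberg's multiple recurrence theorem~\cite{Fur}]
\label{thm_fur}
If $(Y,\nu,S)$ is a system, $C\subset Y$ is a Borel set with $\nu(C)>0$, and $r\in\N$, then
\[
\liminf_{N\to\infty}\frac1N\sum_{n=1}^N\nu(C\cap S^{-n}C\cap\cdots\cap S^{-rn}C)>0.
\]
\end{Theorem}

Suppose that $f\colon Y\to[0,1]$ is continuous and $\int f\dd\nu>0$. Then
\begin{equation}
\label{eq_rec}
\M_n\int_Y\prod_{i=0}^rS^{in}f\dd\nu>0\qquad\text{for every invariant mean $\M$ on $\Z$.}
\end{equation}
For $\M=\Ll$ this follows from Theorem~\ref{thm_fur} with $C=\{f\geq\varepsilon\}$ and $\varepsilon>0$ small. By Theorem~\ref{thm_ac}, the choice of mean does not matter.

\subsection{Measures invariant under \texorpdfstring{$T\times T^2\times\cdots\times T^k$}{R}}

From now on, $X$, $T$, $\mu$, $a$, and $k$ are as in Theorem~\ref{thm_dyn}. Let
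\[
R=T\times T^2\times\cdots\times T^k,
\]
and let $\MR$ be the compact space of $R$-invariant Borel probability measures on $X^k$. Since $T$ commutes with $R$, the map $T_*$ is a homeomorphism of $\MR$. By a \emph{product function} we mean a function $G=g_1\otimes\cdots\otimes g_k$ on $X^k$ with each $g_j\colon X\to[0,1]$ continuous.

\begin{Lemma}
\label{lem_R}
Let $G$ be a product function and let $\nu,\nu'\in\MR$.
\begin{enumerate}
\item[\textup{(i)}] If $\int G\dd\nu>0$, then $\M_n\int G\cdot T^nG\dd\nu>0$ for every invariant mean $\M$ on $\Z$.
\item[\textup{(ii)}] The sequence $c(n)=\big(\int T^nG\dd\nu-\int T^nG\dd\nu'\big)^2$ is almost convergent.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $K=k!$ and $G_j(x_1,\dots,x_k)=g_j(x_j)$. Since $R$ acts on the $j$-th coordinate as $T^j$,
\begin{equation}
\label{eq_TR}
T^{Kn+s}G=\prod_{j=1}^kR^{(K/j)n}(T^sG_j)\qquad\text{for all }n,s\in\Z.
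\end{equation}

(i) We have $0\leq G\leq G_j\leq 1$, and the numbers $K/j$ are distinct elements of $\{1,\dots,K\}$. So~\eqref{eq_TR} gives $G\cdot T^{Kn}G\geq\prod_{i=0}^KR^{in}G$. Keeping only the term $s=0$ in~\eqref{eq_residues}, we obtain
\[
\M_n\int G\cdot T^nG\dd\nu\geq\frac1K\M'_n\int\prod_{i=0}^KR^{in}G\dd\nu.
\]
The right side is positive by~\eqref{eq_rec} for the system $(X^k,\nu,R)$.

(ii) Fix $s$. By~\eqref{eq_TR},
\[
\int T^{Kn+s}G\dd\nu\int T^{Kn+s}G\dd\nu'
=\int\prod_{j=1}^k(R\times R)^{(K/j)n}\big(T^sG_j\otimes T^sG_j\big)\dd(\nu\times\nu'),
\]
which is a correlation sequence in $n$. The same holds for the pairs $(\nu,\nu)$ and $(\nu',\nu')$. Expanding the square and applying Theorem~\ref{thm_ac} shows that $n\mapsto c(Kn+s)$ is almost convergent. By~\eqref{eq_residues}, so is $c$.
\end{proof}

\section{Obtaining a progressive measure}
\label{sec_construct}

\subsection{The Furstenberg joining}

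\begin{Definition}
For $m\in\Z$, let $\lambda_m$ be the image of $\mu$ under $x\mapsto(x,T^mx,\dots,T^{km}x)$. The \emph{Furstenberg joining} is the measure $\lambda=\Ll_m\lambda_m$ on $X\times X^k$.
\end{Definition}

Each $\lambda_m$ is $T$-invariant and projects to $\mu$ on the first factor, so the same is true of $\lambda$. Since $(\mathrm{Id}\times R)_*\lambda_m=\lambda_{m+1}$, the measure $\lambda$ is also invariant under $\mathrm{Id}\times R$. The following example shows what we are aiming for.

\begin{Example}
\label{ex_rotation}
Let $T$ be an irrational rotation of $X=\R/\Z$. The fiber of $\lambda$ over $x$ is the distribution $\nu_x$ of $(x+\beta,\dots,x+k\beta)$ with $\beta$ uniform in $X$. The translates of $\delta_a\times\nu_a$ average to $\lambda$. Had we known $\nu_x$ for only one point $x$, we could have recovered $\nu_a$: rotation by $x-a$ is a limit of powers of $T$ that carries $a$ to $x$, and its inverse carries $\nu_x$ to $\nu_a$.
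\end{Example}

\subsection{Reducing Theorem~\ref{thm_dyn} to two statements}

The first statement provides the measure $\sigma$, and the second is the property of $\lambda$ that makes $\sigma$ progressive.

\begin{Theorem}
\label{thm_lift}
There exist $\rho\in\MR$ and an invariant mean $\M$ on $\Z$ with $\M\one_\N=1$ such that
\[
\M_nT^n_*(\delta_a\times\rho)=\lambda.
\]
\end{Theorem}

\begin{Theorem}
\label{thm_shift}
Let $G$ be a product function and let $H=\one\otimes G-G\otimes\one$, that is,
\[
H(x_0,\dots,x_k)=G(x_1,\dots,x_k)-G(x_0,\dots,x_{k-1}).
\]
Then the averages $H_N=\frac1N\sum_{i=1}^NT^iH$ tend to $0$ in $L^2(\lambda)$.
\end{Theorem}

\begin{proof}[Proof that Theorems~\ref{thm_lift} and~\ref{thm_shift} imply Theorem~\ref{thm_dyn}]
Take $\rho$ and $\M$ from Theorem~\ref{thm_lift} and put $\sigma=\delta_a\times\rho$. By invariance, $\M$ gives full weight to every translate of $\N$. So if $\M c>0$, then $c(n)>0$ for infinitely many $n\in\N$.

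(i) Let $f\colon X\to[0,1]$ be continuous and positive exactly on $E$, and let $F=f\otimes\cdots\otimes f$ on $X^{k+1}$. By Theorem~\ref{thm_lift} and~\eqref{eq_rec},
\[
\M_n\int T^nF\dd\sigma=\int F\dd\lambda=\Ll_m\int\prod_{i=0}^kT^{im}f\dd\mu>0.
\]
Thus $\int T^tF\dd\sigma>0$ for some $t\in\N$, and $T^tF$ vanishes outside $(T^{-t}E)^{k+1}$.

(ii) Let $G$ be a product function that is positive exactly on $U$, so that $\int G\dd\rho>0$. Define $H$ and $H_N$ as in Theorem~\ref{thm_shift}. Using the invariance of $\M$, and then Theorem~\ref{thm_lift} with the continuous function $|H_N|$, we have for every $N$
\[
\Big|\M_n\int(\one\otimes G)\cdot T^nH\dd\sigma\Big|
=\Big|\M_n\int(\one\otimes G)\cdot T^nH_N\dd\sigma\Big|
\leq\M_n\int T^n|H_N|\dd\sigma
=\int|H_N|\dd\lambda.
\]
The right side tends to $0$ by Theorem~\ref{thm_shift}, so the left side vanishes. In other words,
\[
\M_n\int(\one\otimes G)\cdot T^n(G\otimes\one)\dd\sigma
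=\M_n\int G\cdot T^nG\dd\rho.
\]
This is positive by Lemma~\ref{lem_R}(i). Hence the integral on the left is positive for infinitely many $n\in\N$. Its integrand vanishes outside $(X\times U)\cap T^{-n}(U\times X)$, which proves (ii).
\end{proof}

\section{Proof of Theorem~\ref{thm_lift}}
\label{sec_lift}

A limit of powers of $T$ need not be invertible, as it was in Example~\ref{ex_rotation}, but ultrafilters provide a substitute for the inverse. We recall the standard facts from~\cite{HS}. The compact space $\beta\N$ of ultrafilters on $\N$ has an associative addition, characterized by
\[
\lim_{n\to p+q}z_n=\lim_{n\to p}\,\lim_{m\to q}z_{n+m}
\]
for sequences in compact Hausdorff spaces, and $q\mapsto q+p$ is continuous for each $p$. By the Ellis--Numakura lemma~\cite[Theorem 2.5]{HS}, every nonempty closed subsemigroup of $\beta\N$ contains an element $u$ with $u+u=u$. This applies in particular to $\beta\N+p$.

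If $S$ is a homeomorphism of a compact metric space, we write $S^pz=\lim_{n\to p}S^nz$. Then $S^{p+q}z=S^p(S^qz)$, and the points $S^pz$ with $p\in\beta\N$ make up the closure of $\{S^nz:n\in\N\}$. We use this notation for $T$ on $X$ and for $T_*$ on $\MR$. Thus $T_*^p\nu$ means the weak* limit of $T^n_*\nu$ along $p$. Finally, each $p\in\beta\N$ defines an invariant mean $\Ll^p$ on $\Z$, with $\Ll^p\one_\N=1$, by
\[
\Ll^pc=\Ll_n\Big(\lim_{m\to p}c(n+m)\Big).
\]

\begin{proof}[Proof of Theorem~\ref{thm_lift}]
\emph{Step 1: choosing a typical fiber.}
Disintegrate $\lambda$ over the first factor as $\lambda=\int\delta_x\times\nu_x\dd\mu(x)$. Since $\lambda$ is invariant under $\mathrm{Id}\times R$ and under $T$, uniqueness of the disintegration gives $\nu_x\in\MR$ and $T_*\nu_x=\nu_{Tx}$ for $\mu$-almost every $x$. Apply the pointwise ergodic theorem to the functions $x\mapsto\int F\dd(\delta_x\times\nu_x)$, with $F$ in a countable dense subset of $C(X^{k+1})$. As $\mu$ is ergodic, for almost every $x$ we get
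\[
\frac1N\sum_{n=1}^NT_*^n(\delta_x\times\nu_x)=\frac1N\sum_{n=1}^N\delta_{T^nx}\times\nu_{T^nx}\longrightarrow\lambda.
\]
By~\eqref{eq_orbit}, almost every $x$ also lies in the closure of $\{T^na:n\in\N\}$. We may therefore fix $x\in X$, $\nu\in\MR$, and $p\in\beta\N$ with
\begin{equation}
\label{eq_typical}
T^pa=x\qquad\text{and}\qquad\Ll_nT^n_*(\delta_x\times\nu)=\lambda.
\end{equation}

\emph{Step 2: moving the fiber to $a$.}
Choose $q\in\beta\N$ such that $u=q+p$ is idempotent, and set
\[
\rho=T^q_*\nu,\qquad\nu'=T^p_*\rho,\qquad\M=\Ll^p.
\]
Both $\rho$ and $\nu'$ belong to $\MR$. Since $T^m_*(\delta_a\times\rho)$ tends to $\delta_x\times\nu'$ as $m\to p$,
\begin{equation}
\label{eq_moved}
\M_nT^n_*(\delta_a\times\rho)=\Ll_nT^n_*(\delta_x\times\nu').
\end{equation}
Moreover, $w=u+q$ satisfies $w+p+q=u+u+q=w$, and so
\begin{equation}
\label{eq_proximal}
T^w_*\nu'=T_*^{w+p+q}\nu=T^w_*\nu.
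\end{equation}

\emph{Step 3: replacing $\nu'$ by $\nu$.}
Let $G$ be a product function and put
\[
e(n)=\int T^nG\dd\nu-\int T^nG\dd\nu'.
\]
By~\eqref{eq_proximal}, $\lim_{m\to w}e(n+m)=0$ for every $n$, and hence $\Ll^w(e^2)=0$. By Lemma~\ref{lem_R}(ii) the sequence $e^2$ is almost convergent, so $\Ll(e^2)=0$ as well. For every $f\in C(X)$, the Cauchy--Schwarz inequality now gives $\Ll_n\big(f(T^nx)\,e(n)\big)=0$. This says that the measures $\Ll_nT^n_*(\delta_x\times\nu)$ and $\Ll_nT^n_*(\delta_x\times\nu')$ give the same integral to $f\otimes G$. Such functions span a dense subspace of $C(X^{k+1})$, so the two measures are equal. The theorem follows from~\eqref{eq_typical} and~\eqref{eq_moved}.
\end{proof}

\section{Proof of Theorem~\ref{thm_shift}}
\label{sec_shift}

The last step is an exchange of two averages.

\begin{proof}[Proof of Theorem~\ref{thm_shift}]
For $(n,m)\in\Z^2$, let
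\[
c(n,m)=\int H\cdot T^nH\dd\lambda_m.
\]
By the mean ergodic theorem, $H_N$ converges in $L^2(\lambda)$ to the orthogonal projection $H_\infty$ of $H$ onto the $T$-invariant functions. Therefore
\[
\|H_\infty\|_{L^2(\lambda)}^2=\int H\cdot H_\infty\dd\lambda=\Ll_n\int H\cdot T^nH\dd\lambda=\Ll_n\Ll_mc(n,m).
\]
Expanding $H=\one\otimes G-G\otimes\one$ writes $c$ as a signed sum of four correlation sequences on $\Z^2$. Each comes from the system $(X,\mu,T)$ and the homomorphisms $(n,m)\mapsto jm$ and $(n,m)\mapsto n+jm$ for $0\leq j\leq k$. Both $\Ll_n\Ll_m$ and $\Ll_m\Ll_n$ are invariant means on $\Z^2$, so Theorem~\ref{thm_ac} gives
\[
\|H_\infty\|_{L^2(\lambda)}^2=\Ll_m\Ll_nc(n,m).
\]
Now fix $m$ and let $\varphi(x)=G(x,T^mx,\dots,T^{(k-1)m}x)$. Then $H(x,T^mx,\dots,T^{km}x)=\varphi(T^mx)-\varphi(x)$, so
\[
c(n,m)=\gamma(n+m)-\gamma(n),\qquad\text{where}\quad\gamma(n)=\int(T^m\varphi-\varphi)\cdot T^n\varphi\dd\mu.
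\]
The invariance of $\Ll$ gives $\Ll_nc(n,m)=0$. This holds for every $m$, so $H_\infty=0$.
\end{proof}

This completes the proof of Theorem~\ref{thm_dyn}, and with it the proof of Theorem~\ref{thm_main}.

\end{document}
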